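\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\IP}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{uthm}{Theorem}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\title[Free boundary flow inside hypersurfaces of revolution]{Mean curvature flow with free boundary inside hypersurfaces of revolution: sharp existence conditions and stability without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study graphical disks moving by mean curvature with free boundary inside a hypersurface of revolution, which may narrow to a cone point, a cusp or a thin tube. We prove that all rotationally symmetric graphs converge to a flat disk or leave through an end if and only if the support is mean convex. The same behaviour holds on an open set of graphs with no symmetry, under two thresholds that we show to be sharp. We determine the exact speed and curvature of solutions in an end. Finally, every mean convex support other than a cylinder carries a graph that becomes singular away from the ends.
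\end{abstract}

\maketitle

\section{Introduction}

Mean curvature flow with free boundary is the gradient flow of area for hypersurfaces whose boundary slides on a fixed support. Huisken \cite{H89} proved that in a vertical cylinder every graph exists for all time and becomes flat. The theory for general supports is due to Stahl \cite{S1,S2}.

A family of disks $M_t=F(D^n,t)\subset\R^{n+1}$ is a solution with support $\Sigma$ if
\begin{equation}\label{flow}
\partial_tF=-H\nu\ \text{ in }D^n,\qquad F\in\Sigma\ \text{ and }\ \IP{\nu}{N}=0\ \text{ on }\partial D^n,
\end{equation}
where $\nu$ and $N$ are unit normals of $M_t$ and $\Sigma$. We write $T$ for the maximal time of smooth existence.

Buckland \cite{Bu} and Edelen \cite{Ed} analysed singularities at smooth points of the support. Edelen, Haslhofer, Ivaki and Zhu \cite{EHIZ} developed the theory of mean convex solutions, and Bao and Haslhofer \cite{BH} treated flow through cylindrical singularities. Curves in convex planar domains were settled by Langford and Zhu \cite{LZ}, with a second proof by Bao and Sarnataro \cite{BS}. For graphs, Lambert \cite{La} obtained global results in tori by using a rotation field tangent to the support.

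Our starting point is the work of V.-M. Wheeler \cite{W} on supports of the form $|x|=\rho(z)$. Its main result, Theorem 2.1, states that rotationally symmetric graphs exist for all time and converge, under conditions that prevent $\rho$ from decreasing towards either end. That paper also gives sufficient conditions for Type I singularities where $\rho$ vanishes. G. Wheeler and V.-M. Wheeler \cite{WW} then gave sufficient conditions for Type II singularities, with a lower bound on the curvature. Both papers require symmetric initial data, and both cite a preprint of Andrews and V.-M. Wheeler for examples in which the graph property is otherwise lost.

We improve these results in three ways. First, we find the exact condition for existence, and we allow ends that narrow, provided they are asymptotically conical or cylindrical in the sense of Definition \ref{ends}.

\begin{uthm}
The flow of every symmetric graph converges to a flat disk or leaves through a narrowing end if and only if $\Sigma$ is mean convex.
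\end{uthm}

In particular \cite[Theorem 2.1]{W} needs an additional hypothesis. Its proof passes from a gradient bound to global existence. But the domain of the graph moves at a speed involving second derivatives, and the curvature can blow up while the gradient stays bounded. In the mean convex case we close this gap with a new boundary estimate.

Second, we remove the symmetry of the initial data on an open set.

\begin{uthm}
Let $\Sigma$ be mean convex. Suppose that $\rho\rho''>-1$ at the critical points of $\rho$, and that conical ends have half-angle less than a certain $\gamma_n\in(\pi/4,\pi/2)$. Then the same conclusion holds on an open set of graphs that contains all the symmetric ones. Neither threshold can be improved, and the conclusion never holds for all graphs unless $\Sigma$ is a cylinder.
\end{uthm}

This covers catenoids, unduloids, cusps, and cones of half-angle at most $\pi/4$. Third, we find the exact behaviour in an end.

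\begin{uthm}
A solution as above that leaves through the lower end $z=a$ has $T<\infty$ if and only if $\int_a\rho/\rho'<\infty$. In that case, with $h$ the height of its boundary,
\[
(T-t)|A|^2=(1+o(1))\Big(\frac{\rho'(h)}{\rho(h)}\Big)^2\int_a^h\frac{\rho}{\rho'}\,dz .
\]
\end{uthm}

We do not estimate the size of the open set, decide the cases of equality in the two thresholds, or treat narrowing ends of unbounded slope.

Section 2 proves existence and convergence for symmetric graphs and computes the rates. Section 3 proves stability without symmetry and shows that it is sharp.

\section{Mean curvature flow with free boundary inside a hypersurface of revolution}

Let $n\ge2$, and write $X=(x,z)\in\R^n\times\R$ and $y=|x|$. Let $\rho:(a,b)\to(0,\infty)$ be smooth, with $-\infty\le a<b\le\infty$, and set
\[
\Sigma=\{y=\rho(z)\},\qquad \Omega=\{y\le\rho(z)\},\qquad \alpha=\arctan\rho'.
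\]
The normal $N$ points out of $\Omega$. The support is \emph{mean convex} when
\begin{equation}\label{mc}
\rho\rho''\le(n-1)(1+\rho'^2).
\end{equation}

A \emph{graph} is a smooth disk $M=\{z=u(x)\}\subset\Omega$ that meets $\Sigma$ orthogonally and exactly along $\partial M$. Its normal points upwards, so $\nu_z:=\IP{\nu}{e_{n+1}}>0$. It is \emph{symmetric} if $u$ is radial. The flat disk $D_{z_0}=\Omega\cap\{z=z_0\}$ is a graph exactly when $\rho'(z_0)=0$. For any graph put
\[
h=\max_{\partial M}z,\qquad r=\rho(h),\qquad \widetilde M=r^{-1}(M-he_{n+1}).
\]
We measure $C^k$ distances between disks by parametrising them over $D^n$.

\begin{defn}[Narrowing ends]\label{ends}
The end $a$ is \emph{narrowing} if $\rho'>0$ near $a$, and $b$ is narrowing if $\rho'<0$ near $b$. We assume throughout that at a narrowing end
\begin{equation}\label{end}
|\rho'|\to\beta\in[0,\infty),\qquad \rho^{k-1}\rho^{(k)}\to0\ \ (k\ge2),\qquad \rho\to0\ \text{ if the end is finite}.
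\end{equation}
Nothing is assumed at other ends.
\end{defn}

Under the hypotheses of \cite[Theorem 2.1]{W} neither end is narrowing. By reflecting, we always take a narrowing end under discussion to be $a$. Then \eqref{end} implies that $\rho(z_0)^{-1}(\Sigma-z_0e_{n+1})$ converges as $z_0\to a$ to $\Sigma_\beta=\{y=1+\beta z\}$, locally smoothly away from the vertex. Let $S_\beta$ be the graph in $\Sigma_\beta$ with boundary at height $0$ that is flat if $\beta=0$, and is a spherical cap centred at the vertex if $\beta>0$.

\begin{defn}[Tame flows]
A solution is \emph{tame} if $M_t$ is a graph for all $t<T$ and one of the following holds.
\begin{itemize}
\item[(A)] $T=\infty$, and $M_t$ converges smoothly to a single flat disk.
\item[(B)] As $t\to T$, all heights of $M_t$ tend to a narrowing end, and $\widetilde M_t\to S_\beta$ smoothly.
\end{itemize}
\end{defn}

We use three standard facts; see \cite{S1,S2} and, for the parabolic theory, \cite{Li}.
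\begin{itemize}
\item[(F1)] Solutions exist uniquely for a short time, and continue while they stay in a compact smooth part of the support with $|A|$ bounded. A bound on $|A|$ then bounds all derivatives of $A$ at positive times.
\item[(F2)] Suppose that a solution is smooth on $[0,t_1]$, that supports converge smoothly to its support, and that initial disks converge in $C^3$ to its initial disk. Then their flows eventually exist on $[0,t_1]$ and converge in $C^2$, and smoothly for $t>0$.
\item[(F3)] If $\Sigma$ is mean convex, the interior of a solution that starts from a graph stays in the interior of $\Omega$, by the strong maximum principle.
\end{itemize}

Write $\Box=\partial_t-\Delta_{M_t}$. The height satisfies
\begin{equation}\label{height}
\Box z=0,\qquad \nabla^2z=-\nu_zA,\qquad \partial_Nz=-\sin\alpha(z)\ \text{ on }\partial M_t .
\end{equation}
If $q=H$, or $q=\IP K\nu$ for a rotation field $K=x_i\partial_j-x_j\partial_i$, then
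\begin{equation}\label{jacobi}
\Box q=|A|^2q,\qquad \partial_Nq=A^\Sigma(\nu,\nu)q\ \text{ on }\partial M_t ,
\end{equation}
where $A^\Sigma\ge0$ for convex $\Omega$. The first equation also holds for $\nu_z$.

On a symmetric graph let $s$ be arclength from the axis, and define $\theta$ by $y_s=\cos\theta$, $z_s=-\sin\theta$. Then $u_y=-\tan\theta$, and the principal curvatures are $\kappa_1=\theta_s$ and $\kappa_2=\sin\theta/y$. We have $\theta=0$ on the axis, $\theta=\alpha$ on the boundary, and
\begin{equation}\label{theta}
\Box y=-\frac{n-1}{y},\qquad \Box\theta=-\frac{(n-1)\sin\theta\cos\theta}{y^2}.
\end{equation}

\subsection{Existence}

\begin{thm}[Long time existence]\label{exist}
\
\begin{itemize}
\item[(i)] If $\Sigma$ is mean convex, the flow of a symmetric graph consists of symmetric graphs and satisfies $|Du|+r|A|\le C$. Either it stays in a compact subset of $\Omega$ and $T=\infty$, or its heights tend to a narrowing end as $t\to T$.
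\item[(ii)] If $\Sigma$ is not mean convex, there is a symmetric graph whose flow has $T<\infty$ and unbounded curvature, although its boundary stays in a compact part of $\Sigma$.
\end{itemize}
\end{thm}

\begin{rmk}
For $n=2$, the profile $\rho=2-e^{-z^2}$, given in \cite{W} as an example for Theorem 2.1 there, violates \eqref{mc} at $z=0$. Part (ii) therefore applies to it.
\end{rmk}

\begin{lem}[Height bounds]\label{barrier}
For any solution, the condition $z<z_0$ is preserved if $\rho'(z_0)\ge0$, and the condition $z>z_0$ is preserved if $\rho'(z_0)\le0$.
\end{lem}

\begin{proof}
Apply the strong maximum principle and the Hopf lemma to \eqref{height}.
\end{proof}

Call an open interval $J$ \emph{trapping} if each endpoint is either a narrowing end or a level at which Lemma \ref{barrier} prevents exit from $J$. Every compact set of heights lies in a trapping interval. On such an interval $\rho$ and each $\rho^{k-1}\rho^{(k)}$, $k\ge1$, are bounded.

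\begin{lem}[Gradient bounds]\label{grad}
Let $M_0$ be a symmetric graph with heights in a trapping interval $J$. Then $|u_y|\le L:=\max\{\sup|Du_0|,\sup_J|\rho'|\}$. Either $M_t$ stays in a compact set of heights, or its heights tend to a narrowing end. Moreover, each of the inequalities $\pm u_y\le Cy$, with $C>0$, persists as long as it holds on the boundary.
\end{lem}

\begin{proof}
Symmetry is preserved by uniqueness. The maximum principle for $\nu_z$, whose boundary value is $\cos\alpha$, gives the bound $L$. The function $p=u_y$ vanishes at $y=0$ and solves
\[
p_t=(\arctan p)_{yy}+(n-1)(p/y)_y .
\]
Here $Cy$ is a supersolution and $-Cy$ is a subsolution, which gives the last claim.

If the heights leave every compact subset of $(a,b)$, then so does $h$, by \eqref{height}. Say $h(t_j)\to a$, a narrowing end. Since $\max z\le h+Lr$, condition \eqref{end} gives $\max_{M_{t_j}}z\to a$. By Lemma \ref{barrier} this convergence holds as $t\to T$.
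\end{proof}

A graph of bounded gradient can contain a very thin film along a sloping part of $\Sigma$, with large curvature at its edge. The next estimate bounds the thickness of such a film from below.

\begin{prop}[Boundary estimate]\label{film}
Let $\Sigma$ be mean convex and $M_0$ a symmetric graph. Put $w=\rho(z)-y$ and $\psi=\theta-\alpha(z)$. There are $t_0\in(0,T)$ and $C$ such that $|\psi|\le Cw/\rho(z)$ for $t\in[t_0,T)$.
\end{prop}

\begin{proof}
We first choose $t_0$ and $\psi_0\in[1,\pi/2)$. If $\rho$ is bounded below along the flow, take $\psi_0=1$ and any $t_0$. Otherwise the flow tends to an end with $\rho\to0$, and eventually $\rho'>0$ on $M_t$. Then $u_y<0$ on the boundary, so Lemma \ref{grad} gives $-Cr\le\theta\le\arctan L$. Also $0<\alpha\le\arctan L$ and $r\to0$. In this case we can choose $t_0$ and $\psi_0$ so that $|\psi|\le\psi_0$ for $t\ge t_0$.

By (F3), $w>0$ in the interior. We have $w_s=-\cos\psi/\cos\alpha$. By \eqref{theta} and \eqref{mc},
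\begin{equation}\label{w}
\Box w=\frac{n-1}y-\rho''\sin^2\theta
\ge\frac{n-1}{\rho}\,\frac{\cos(\theta+\alpha)\cos\psi}{\cos^2\alpha}\ge-\frac C\rho|w_s|.
\end{equation}
Let $f(\tau)=\log\tau+\tau+\tau^2$. On $(0,\pi)$ it satisfies
\[
1\le f'\le C/\tau,\qquad |f''|\le f'^2,\qquad 1+f''/f'^2\ge c\tau ,
\]
and $f''\ge0$ for $\tau\ge3/4$. For $0<\eps<1/4$ and a constant $\lambda\ge0$, consider
\[
Z=f(\tau)-\log w+\chi,\qquad \tau=|\psi|-\eps,\qquad \chi=\log\rho(z)+\lambda y,
\]
on the set where $\tau>0$. The closure of this set avoids $\partial M_t$, so $Z$ attains its maximum over $[t_0,t_1]$ for any $t_1<T$, unless the set is empty.

At time $t_0$ we have $|\psi|\le Cw$, because $\psi=0$ and $w_s\neq0$ on the boundary. So $Z$ is bounded above there, independently of $\eps$. It is also bounded above where $w\ge\rho/2$. It remains to consider a maximum with $t>t_0$ and $y>\rho/2$.

At such a point $|\Box\psi|+|\Box\log\rho|\le C\rho^{-2}$. Put $\xi=w_s/w$. The equation $Z_s=0$ reads $f'\tau_s=\xi-\chi_s$, so \eqref{theta} and \eqref{w} give
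\begin{equation}\label{Z}
0\le\Box Z\le\frac{Cf'}{\rho^2}+\frac{C|\xi|}\rho-\xi^2-\frac{f''}{f'^2}(\xi-\chi_s)^2-\frac\lambda\rho ,
\end{equation}
with $C$ independent of $\lambda$ and $\eps$.

\textbf{Case 1:} $|\psi|>\psi_0$. This occurs only when $\rho$ is bounded below along the flow. Here $f''\ge0$ and $f'\le C$, so the right side of \eqref{Z} is at most $C\rho^{-2}-\lambda\rho^{-1}$. Fixing $\lambda$ large excludes this case.

\textbf{Case 2:} $|\psi|\le\psi_0$. Then $|w_s|\ge\cos\psi_0$, so $e^Z\le CY$ with $Y=\tau\rho|\xi|$. Also $|\chi_s|\le C/\rho$. Multiplying \eqref{Z} by $\tau\rho^2$ gives $0\le C+CY-cY^2$, which bounds $Y$.

Thus $Z\le C$, independently of $\eps$ and $t_1$. Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}(i)]
Both $\psi$ and $w$ vanish on $\partial M_t$, so Proposition \ref{film} gives $|\psi_s|\le C/r$ there. Hence $|A|\le C/r$ on $\partial M_t$. The quotient $H/\nu_z$ obeys the maximum principle, and Lemma \ref{grad} controls $|\kappa_2|\le|u_y|/y$ by its initial and boundary values. Therefore
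\[
\max_{M_t}|A|\le C\sup_{t_0\le t'\le t}r(t')^{-1}.
\]
It remains to see that $r(t)\le Cr(t')$ for $t_0\le t'\le t$. This is clear if $\rho$ is bounded below along the flow. Otherwise $0<\rho'\le L$ along the flow, and Lemma \ref{barrier} gives $h(t)\le h(t')+Lr(t')$, which suffices. The alternative now follows from Lemma \ref{grad} and (F1).
\end{proof}

\begin{rmk}
Mean convexity can be replaced in (i) by $L\sup_J|\rho'|<1$. In that case $|\psi|$ stays below a constant less than $\pi/2$, so $w_s\le-c$. Both $w>0$ and the final bound in \eqref{w} are then automatic. A slope restriction of this kind is used for curves in \cite{MNL}.
\end{rmk}

For (ii) we make the interior cross $\Sigma$ and trap the boundary behind the crossing. The mechanism resembles the collapse of a loop under curve shortening \cite{An}.

\begin{proof}[Proof of Theorem \ref{exist}(ii)]
Where \eqref{mc} fails we have $\rho''>0$. After reflecting, we may assume that it fails on a closed interval on which $\rho'>0$. There $\Sigma=\{z=W(y)\}$, with $y_0\le y\le y_4$ and $W'>0$. The graph equation is
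\[
u_t=\mathcal Mu:=\frac{u_{yy}}{1+u_y^2}+\frac{n-1}yu_y ,
\]
and the failure of \eqref{mc} means that $\mathcal MW\le-2c<0$. Fix $y_0<y_1<y_2<y_3<y_4$. For a small fixed $\eps$, the functions
\[
u_1=W+\delta-ct+\eps(y-y_2)^2,\qquad u_2=W+\eta-ct+\eps(y_2-y)_+^3
\]
are supersolutions and are increasing in $y$. We will take $0<\delta\ll\eta^2\ll1$.

Choose a symmetric graph $u_0$ with $r(0)\in(y_3,y_4)$ and heights in $(W(y_0),W(y_4))$. Arrange that $u_0<W+\eta$ for $y\ge y_0$, that $u_0<u_1(\cdot,0)$ for $y\ge y_1$, and that $u_0\ge W+\eta/2$ on a fixed neighbourhood of $y_3$. By Lemmas \ref{barrier} and \ref{grad}, the solution is given by a radial function $u$ with $h<W(y_4)$.

Compare with a shrinking sphere of fixed small radius, lying just above $M_0$ over $y_1$ and disjoint from $\Sigma$. This gives $t_*>0$, independent of $\delta$ and $\eta$, such that $u(y_1,t)<u_i(y_1,t)$ while $t\le t_*$ and $r\ge y_2$. During this time $u<u_i$ on all of $[y_1,r(t)]$. Indeed, a first contact at $y=r(t)$ would require $u_y\ge(u_i)_y>0$, whereas $u_y=-\rho'<0$ there.

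Take $\eta<ct_*$. Since $u=W$ at $y=r(t)$, the inequality $u<u_2$ shows that $r\ge y_2$ cannot persist until time $\eta/c$. Suppose that $r$ first equals $y_2$ at a time $t_1<T$. Then $u<u_1$ gives $t_1<\delta/c$. But over $y_3$ there is a sphere of radius $c'\eta$ strictly between $\Sigma$ and $M_0$. Comparison with it keeps $u(y_3,t)>W(y_3)$, and hence $r>y_3$, for a time $c''\eta^2$. This is a contradiction if $\delta<cc''\eta^2$.

So $r>y_2$ on $[0,T)$ and $T\le\eta/c$. The curvature is unbounded by (F1).
\end{proof}

\subsection{Convergence}

\begin{thm}[Convergence of symmetric graphs]\label{conv}
If $\Sigma$ is mean convex, the flow of every symmetric graph is tame.
\end{thm}

We state the first two lemmas so that they also apply in Section 3.

\begin{lem}\label{disk}
Suppose that a flow of graphs stays in a compact subset of $\Omega$ with $|Du|+|A|\le C$. Then $T=\infty$, and its subsequential limits are minimal graphs. If these are all symmetric, then \textup{(A)} holds.
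\end{lem}

\begin{proof}
The first claim follows from (F1) and $\frac d{dt}|M_t|=-\int H^2$. On a symmetric minimal graph $y^{n-1}\sin\theta$ is constant, hence zero, so the graph is flat. The heights of the limit disks form an interval on which $\rho'=0$. If this interval had interior points, Lemma \ref{barrier} would trap the flow arbitrarily near one of them, which is a contradiction.
\end{proof}

Call a flow of graphs \emph{controlled} if $|Du|+r|A|\le C$, $\operatorname{diam}M_t\le Cr$, and $y\ge r/C$ on $\partial M_t$. For such flows $|(r^2)'|\le C$ almost everywhere. The flows in Theorem \ref{exist}(i) are controlled.

\begin{lem}[Blow-up]\label{blow}
Let $M^j_t$, $0\le t\le t_j$, be uniformly controlled flows in a neighbourhood of $a$ on which $\rho'>0$. Suppose that $h(t_j)\to a$ and $t_j/r(t_j)^2\to\infty$. Translate and parabolically rescale so that the last slice becomes $\widetilde M^j_{t_j}$, at time $0$. Then a subsequence converges smoothly to a controlled flow on $(-\infty,0]$ with support $\Sigma_\beta$.
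\end{lem}

\begin{proof}
By Lemma \ref{barrier}, $\max z$ does not increase, so $r(t)\ge r(t_j)/C$ for $t\le t_j$. The rescaled flows therefore have bounded curvature and speed, and their boundaries lie in $\{y\ge1/C\}$. The supports converge smoothly on bounded parts of that region. Apply (F1).
\end{proof}

\begin{lem}[Ancient solutions]\label{ancient}
A controlled flow of symmetric graphs on $(-\infty,0]$ with support $\Sigma_\beta$ has $\widetilde M_t=S_\beta$ for all $t$.
\end{lem}

\begin{proof}
Since $r^2\le C(1-t)$, we have $\int_{-\infty}^0r^{-2}dt=\infty$. If $\beta=0$, then $\theta$ vanishes on the axis and on the boundary. By \eqref{theta}, $(\max|\theta|)'\le-cr^{-2}\max|\theta|$, so $\theta\equiv0$.

Let $\beta>0$, and move the vertex to the origin. The function $|X|^2+2nt$ solves the heat equation with Neumann boundary condition, so its maximum does not increase. Hence $r\to\infty$ and $H/\nu_z\to0$ uniformly as $t\to-\infty$.

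On the boundary $A^\Sigma(\nu,\nu)=0$. So $H_s=0$ there, and
\[
(H/\nu_z)_s=\beta\kappa_1H/\nu_z .
\]
If $H<0$ at the boundary, then $\kappa_1<0$ because $\kappa_2>0$, and this derivative is positive. Thus a negative minimum of $H/\nu_z$ cannot lie on the boundary. The maximum principle gives $H\ge0$.

In fact $rH\ge c>0$. Otherwise, rescaling as in Lemma \ref{blow} gives a limit with $H\ge0$ and $H=0$ at some point. The strong maximum principle and the Hopf lemma then give $H\equiv0$. This is impossible, because \eqref{height} implies
\begin{equation}\label{flux}
\int_MH\nu_z=\int_{\partial M}\sin\alpha .
\end{equation}

Hence $\phi=(\kappa_1-\kappa_2)/H$ is bounded. As in \cite{H90}, the Codazzi equation $(\kappa_2)_s=(\kappa_1-\kappa_2)\cos\theta/y$ leads to
\[
\Box\kappa_2=|A|^2\kappa_2+2y^{-2}\cos^2\theta\,(\kappa_1-\kappa_2).
\]
Since $\kappa_1-\kappa_2=H-n\kappa_2$, it follows that
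\[
\Box\phi=2\IP{\nabla\log H}{\nabla\phi}-\frac{2n\cos^2\theta}{y^2}\phi,\qquad
\phi_s=-\frac{n\cos\theta}y\phi\ \text{ on }\partial M_t .
\]
Also $\phi=0$ on the axis. So $(\max|\phi|)'\le-cr^{-2}\max|\phi|$, and $\phi\equiv0$. An umbilic symmetric graph orthogonal to the cone is a cap centred at the vertex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
If the flow stays in a compact set, use Lemma \ref{disk}. Suppose that it tends to $a$, and restart it at a time after which $\rho'>0$ on $M_t$. Either $r\to0$, or $a=-\infty$ and the speed is bounded, in which case $T=\infty$. In both cases $t/r(t)^2\to\infty$. Lemmas \ref{blow} and \ref{ancient} give (B).
\end{proof}

\subsection{Singularities}

The next theorem assumes no symmetry. Here $g$ is the induced metric.

\begin{thm}[Exact rates]\label{rates}
For every tame flow satisfying \textup{(B)}, as $t\to T$,
\begin{equation}\label{asym}
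A=\frac{\rho'(h)}{\rho(h)\sqrt{1+\beta^2}}\,(g+o(1)),\qquad
h'=-(1+o(1))\frac{n\rho'(h)}{(1+\beta^2)\rho(h)},
\end{equation}
the first uniformly on $M_t$ and the second for almost every $t$. Consequently $T<\infty$ if and only if $\int_a\rho/\rho'<\infty$, and then
\[
T-t\sim\frac{1+\beta^2}n\int_a^h\frac\rho{\rho'},\qquad
(T-t)|A|^2\sim\Big(\frac{\rho'(h)}{\rho(h)}\Big)^2\int_a^h\frac\rho{\rho'} .
\]
In particular, the singularity is Type I exactly when the last expression is bounded as $h\to a$.
\end{thm}

\begin{proof}
Almost everywhere, $h'$ equals $-H\nu_z$ at a highest boundary point. So everything follows from the first formula in \eqref{asym}. For $\beta>0$ that formula is immediate from (B).

Let $\beta=0$. We must show that the curvature is governed by the small quantity $\rho'$. Starting from a late time, let $z_k$ be the mean height of $M_{t_k}$, and put
\[
\ell_k=\rho(z_k),\qquad p_k=\rho'(z_k)>0,\qquad t_{k+1}=t_k+\ell_k^2 .
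\]
By (B) and (F2), the flows on $[t_k,t_k+2\ell_k^2]$, translated and rescaled by $\ell_k^{-1}$, converge smoothly to the static unit disk $B$ on $[0,2]$. Let $P(x)=\frac n{2(n+2)}-\frac12|x|^2$, which has mean zero on $B$. With the norm taken on the rescaled slice at time $t_k$, put
\[
d_k=\big\|(z-z_k)/\ell_k-p_kP(x/\ell_k)\big\|_{L^2},\qquad m_k=p_k+d_k .
\]
By \eqref{height}, the function $\zeta_k=(z-z_k)/(\ell_km_k)$ solves the heat equation on the rescaled flow, with
\[
\partial_N\zeta_k=-\frac{\sin\alpha(z_k)}{m_k}-c_k\zeta_k,\qquad
c_k=\ell_k\int_0^1(\sin\alpha)'\big(z_k+\tau(z-z_k)\big)\,d\tau .
\]
By \eqref{end}, $c_k\to0$ smoothly. The initial values of $\zeta_k$ are bounded in $L^2$.

Take any subsequence along which $p_k/m_k\to\lambda$. Linear energy and Schauder estimates give a further subsequence converging smoothly for $t>0$, and weakly in $L^2$ at $t=0$, to
\[
\lambda(P-nt)+v .
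\]
Here $v$ solves the Neumann heat equation on $B$, has mean zero, and satisfies $\|v(0)\|_{L^2}\le1-\lambda$. So $\|v(1)\|_{L^2}\le\sigma(1-\lambda)$, with $\sigma=\sigma(n)<1$. Using $\rho\rho''\to0$ for the middle relation, we obtain
\[
z_{k+1}-z_k=\ell_k\big(-np_k+o(m_k)\big),\qquad p_{k+1}=p_k+o(m_k),\qquad d_{k+1}\le\sigma d_k+o(m_k).
\]

We now use a dichotomy of Merle--Zaag type \cite{MZ}. If $p_k/m_k\to0$, then $m_k$ decays geometrically. In that case $z_k$ and $\log\ell_k$ both have finite limits, contrary to \eqref{end}. So for some $\Lambda>0$ we have $d_k\le\Lambda p_k$ infinitely often. For large $k$ this inequality implies
\[
d_{k+1}/p_{k+1}\le\sigma d_k/p_k+o(1).
\]
It therefore persists, and $d_k/p_k\to0$.

Thus $\zeta_k\to P-nt$ smoothly for $t\in[\frac12,2]$. The corresponding time intervals cover all late times. On them $\rho(h)\sim\ell_k$ and $\rho'(h)\sim p_k$, and $\nabla^2z=-\nu_zA$ gives \eqref{asym}.
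\end{proof}

\begin{rmk}[Examples]
Each of the following profiles satisfies \eqref{mc} and \eqref{end} near its lower end.
\begin{itemize}
\item For $\rho=z^p$ with $p\ge1$, we get $(T-t)|A|^2\to p/2$.
\item For $\rho=\exp(-z^{-k})$ with $k>0$, we get $|A|^2\sim nk^2\big(nk(k+2)(T-t)\big)^{-(2k+2)/(k+2)}$. So the lower bound in \cite{WW} has the correct order.
\item For $\rho=\exp(-|z|^k)$ with $k>2$, the disk reaches $z=-\infty$ in finite time, and $|A|^2$ has order $(T-t)^{-(2k-2)/(k-2)}$. Every exponent greater than $2$ occurs.
\item Let $\rho(0)=0$ and $\rho'=z\sin^2(\log z)+e^{-1/z}$. Then $\rho$ is comparable to $z^2$, and $\int_0\rho/\rho'$ diverges because of the zeros of the sine. So $T=\infty$, although the tip is at finite distance. The finite-time assertion of \cite[Theorem 2.11]{W} therefore needs our integral condition.
\end{itemize}
\end{rmk}

\section{Stability results for graphs without symmetry}

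Throughout this section $\Sigma$ is mean convex, and $\mathcal G$ is the set of graphs whose flow is tame.

For $0<\gamma\le\pi/2$, consider functions on a geodesic ball of radius $\gamma$ in the unit sphere $\mathbb S^n$ that have mean zero on every concentric sphere. Let $\mu(\gamma)$ be the infimum of $\int|\nabla q|^2/\int q^2$ over such functions. By separation of variables, it is the first eigenvalue of
\begin{equation}\label{ode}
-f''-(n-1)\cot\vartheta\,f'+\frac{n-1}{\sin^2\vartheta}f=\mu f,\qquad f(0)=0,\quad f'(\gamma)=0 .
\end{equation}

\begin{lem}[The critical angle]
There is $\gamma_n\in(\pi/4,\pi/2)$ such that $\mu(\gamma)>2n$ for $\gamma<\gamma_n$, and $\mu(\gamma)<2n$ for $\gamma>\gamma_n$.
\end{lem}

\begin{proof}
The eigenfunctions $\sin\vartheta\cos\vartheta$ and $\sin\vartheta$ show that $\mu(\pi/4)=2n+2$ and $\mu(\pi/2)=n$. Let $f$ be the regular solution of the equation in \eqref{ode} with $\mu=2n$ and $f'(0)=1$. Sturm comparison with $\sin\vartheta\cos\vartheta$ gives $f>0$ on $(0,\pi/2]$. By Green's identity, $\mu(\gamma)-2n$ has the sign of $f'(\gamma)$. Finally,
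\[
(\sin^{n-1}\vartheta\,f')'=\sin^{n-1}\vartheta\,\big((n-1)\sin^{-2}\vartheta-2n\big)f
\]
changes sign once, from positive to negative. So $f'$ has exactly one zero in $(0,\pi/2]$.
\end{proof}

\begin{thm}[Stability]\label{stable}
Suppose that $\rho\rho''>-1$ at every critical point of $\rho$, and that $\arctan\beta<\gamma_n$ at every narrowing end. Then $\mathcal G$ is open in the $C^3$ topology and contains all symmetric graphs.
\end{thm}

\begin{rmk}
The flat disks may be unstable or degenerate, and there may be infinitely many of them. A perturbed flow can have a different limit from the original one.
\end{rmk}

We assume the hypotheses of Theorem \ref{stable} until its proof is complete. Our measure of asymmetry is the scale-invariant quantity
\[
E(M)=|M|^{-(n+2)/n}\sum_K\int_M\IP K\nu^2 ,
\]
where the sum runs over the fields $x_i\partial_j-x_j\partial_i$ with $i<j$. It vanishes exactly on symmetric graphs.

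\begin{lem}[Decay of asymmetry]\label{decay}
Let $\mathcal C$ be a compact set of critical points of $\rho$. There are $\eps,c>0$ such that $\frac d{dt}E\le-cr^{-2}E$ in each of the following situations:
\begin{itemize}
\item the support is $\Sigma$, and $M_t$ is within $\eps$ in $C^2$ of some $D_{z_0}$ with $z_0\in\mathcal C$;
\item the support is the model $\Sigma_\beta$ of a narrowing end, and $\widetilde M_t$ is within $\eps$ of $S_\beta$ in $C^2$.
\end{itemize}
\end{lem}

\begin{proof}
Let $q=\IP K\nu$ and
\[
Q(q)=\int_M\big(|\nabla q|^2-|A|^2q^2\big)-\int_{\partial M}A^\Sigma(\nu,\nu)q^2 .
\]
By \eqref{jacobi}, if $q\not\equiv0$, the logarithmic derivative of $|M_t|^{-(n+2)/n}\int q^2$ is
\[
R(M,q)=-\frac{2Q(q)+\int H^2q^2}{\int q^2}+\frac{n+2}{n|M|}\int H^2 .
\]
For any rotation-invariant function $\varphi$, the field $\varphi K$ is divergence free and is tangent to $\Sigma$ and to horizontal disks. Applying the divergence theorem below $M$ gives $\int_M\varphi q=0$.

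Suppose that the lemma fails, and normalise $r=1$ in the second situation. We obtain $M^j\to M$ in $C^2$, with $M=D_{z_0}$ or $S_\beta$, and functions $q_j$ with unit $L^2$ norm and $\liminf R(M^j,q_j)\ge0$. By the trace inequality the $q_j$ are bounded in $H^1$. A subsequence converges weakly in $H^1$, and strongly in $L^2(M)$ and $L^2(\partial M)$. The limit $q$ has unit norm and mean zero on each rotation orbit, and lower semicontinuity gives $R(M,q)\ge0$.

On a flat disk, such a function satisfies $\int|\nabla q|^2\ge\rho^{-1}\int_{\partial M}q^2$, by expansion in spherical harmonics. Hence
\[
Q(q)=\int|\nabla q|^2+\rho''\int_{\partial M}q^2\ge\min\{1,1+\rho\rho''\}\int|\nabla q|^2>0 .
\]
So $R<0$. This includes the case of $S_0$. On a cap of radius $\ell$ and half-angle $\gamma=\arctan\beta$,
\[
\ell^2R\le-2(\mu(\gamma)-n)-n^2+n(n+2)=-2(\mu(\gamma)-2n)<0 .
\]
In both cases we have a contradiction.
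\end{proof}

\begin{lem}[Stability in an end]\label{endstable}
Let $a$ be narrowing. There are $\delta>0$ and $a'>a$ such that $\mathcal G$ contains every graph $M$ below height $a'$ for which $\widetilde M$ is within $\delta$ of $S_\beta$ in $C^3$.
\end{lem}

\begin{proof}
Fix $\eps$ smaller than the constant in Lemma \ref{decay}, and so small that flows with $\widetilde M_t$ within $\eps$ of $S_\beta$ in $C^2$ are uniformly controlled. Any blow-up limit of such flows, in the sense of Lemma \ref{blow}, has $E$ bounded and $\int_{-\infty}^0r^{-2}dt=\infty$. By Lemma \ref{decay} it is symmetric. By Lemma \ref{ancient}, its final slice is $S_\beta$.

Suppose that $\widetilde M^j_0\to S_\beta$ in $C^3$, that the heights of $M_0^j$ tend to $a$, and that $\widetilde M^j_t$ first reaches distance $\eps$ from $S_\beta$ at time $t_j$. By Lemma \ref{barrier}, $h(t_j)\to a$. If $t_j/r(t_j)^2$ were bounded along a subsequence, then $r$ would be comparable to $r(0)$ throughout $[0,t_j]$. Comparing with the flow of $S_\beta$ by (F2) would then give $\widetilde M^j_{t_j}\to S_\beta$, which is false. So Lemma \ref{blow} applies, and the first paragraph gives the same false conclusion.

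Hence, for suitable $\delta$ and $a'$, the flow keeps $\widetilde M_t$ within $\eps$ of $S_\beta$ and stays where $\rho'>0$. By \eqref{flux} there is no minimal graph in that region. By Lemma \ref{disk} the flow cannot stay in a compact set, so by Lemma \ref{barrier} it tends to $a$. As in the proof of Theorem \ref{conv}, $t/r^2\to\infty$. The first paragraph now gives (B).
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Symmetric graphs belong to $\mathcal G$ by Theorem \ref{conv}. By (F2) and Lemma \ref{endstable}, it suffices to show that every flat disk $D_{z_0}$ with $\rho'(z_0)=0$ is an interior point of $\mathcal G$.

Choose a trapping interval $J$ containing $z_0$. The set $\mathcal C$ of critical points of $\rho$ in $\overline J\cap(a,b)$ is compact. Let $\mathcal B$ consist of those $z\in\mathcal C$ for which $D_z$ is a $C^3$ limit of graphs that have heights in $J$ and do not belong to $\mathcal G$. This set is closed, and we must show that it is empty. If it is not, choose $z_1\in\mathcal B$ \emph{minimising} $\rho$, and choose such graphs $M^j_0\to D_{z_1}$.

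Let $\mathcal N$ be a small $C^2$ neighbourhood of $\{D_z:z\in\mathcal C\}$, whose closure consists of graphs to which Lemma \ref{decay} applies. A flow that stays in $\mathcal N$ has $T=\infty$ and $E\to0$, so it is tame by Lemma \ref{disk}. Hence each $M^j_t$ leaves $\mathcal N$, at a first time $t_j$. By (F2), $t_j\to\infty$.

By (F1) and Lemma \ref{decay}, a subsequence of $M^j_{t_j}$ converges smoothly to a symmetric graph $M^*\in\partial\mathcal N$. Its heights lie in $\overline J$, and $|M^*|\le|D_{z_1}|$. It is not a flat disk, so it is not minimal, and its flow strictly decreases area. That flow is tame by Theorem \ref{conv}.

If it satisfies (B), then (F2) and Lemma \ref{endstable} give $M^j_0\in\mathcal G$ for large $j$, a contradiction. So it converges to a disk $D_{z_2}$ with $z_2\in\mathcal C$ and $\rho(z_2)<\rho(z_1)$. By (F2) and a diagonal argument, later slices of the flows $M^j_t$ converge to $D_{z_2}$, and the flows are graphs up to those times. These slices have heights in $J$ and do not belong to $\mathcal G$. Thus $z_2\in\mathcal B$, contrary to the choice of $z_1$.
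\end{proof}

We finish by showing that the two thresholds are sharp, and that $\mathcal G$ is a proper subset of the graphs.

\begin{thm}[Sharpness]
\
\begin{itemize}
\item[(a)] If $\rho'(z_0)=0$ and $\rho(z_0)\rho''(z_0)<-1$, then $D_{z_0}$ is not an interior point of $\mathcal G$.
\item[(b)] If $\Sigma$ is a cone of half-angle $\gamma>\gamma_n$, then no cap centred at the vertex is an interior point of $\mathcal G$.
\item[(c)] If $\rho$ is not constant, there is a graph whose flow stays in a compact subset of $\Omega$ and has $T<\infty$.
\end{itemize}
\end{thm}

\begin{proof}[Proof of \textup{(a)}]
On $D=D_{z_0}$, the functions $1$ and $x_1$ are $Q$-orthogonal, and
\[
Q(1)=\rho''|\partial D|<0,\qquad Q(x_1)=(1+\rho\rho'')|D|<0 .
\]
Foliate a neighbourhood of $D$ by symmetric graphs, and use the orthogonal trajectories to obtain product coordinates. In these coordinates, the graph of $f$ is orthogonal to $\Sigma$ exactly when $f_y=0$ on $\partial D$. The second variation of area in the direction $f$ is $Q(\lambda f)$, where $\lambda>0$ is the normal speed of the foliation.

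Functions with this boundary condition are dense in $H^1\cap C^0$. So we can choose two of them, $f_0>0$ and $f_1$, such that the second variation is negative definite on their span. For small $\eps$, the graphs $M^\tau$ of $\eps(f_0\cos\tau+f_1\sin\tau)$, $0\le\tau\le\pi$, all have area less than $|D|$.

Suppose that they all belong to $\mathcal G$. Consider the set of $\tau$ for which the flow eventually lies strictly above $z_0$, and the set for which it eventually lies strictly below. By (F2) and Lemma \ref{barrier} these sets are open and disjoint. They contain $0$ and $\pi$ respectively, so some $\tau$ belongs to neither. The corresponding flow always meets $\{z=z_0\}$. Being tame, it converges to $D$. This is impossible because area does not increase.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
We use Gaussian area to detect instability, following Colding and Minicozzi \cite{CM}. Put the vertex at the origin. By scaling, it suffices to treat the cap $S$ of radius $1$. Let $\phi$ be a Neumann eigenfunction on $S$ with eigenvalue $\mu(\gamma)<2n$, and let $M_0=\{|X|=e^{\eps\phi}\}$. Suppose that $M_0\in\mathcal G$, so that (B) holds.

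The maximum principle for $|X|^2+2nt$ gives $2nT=1+O(\eps)$. Since $\IP XN=0$ on $\Sigma$, Huisken's monotonicity formula \cite{H90} holds with no boundary term. Thus the integral of $e^{-|X|^2/4}$ over $M_t/\sqrt{T-t}$ does not increase. By Theorem \ref{rates}, its limit is $(2n/e)^{n/2}|S|$.

On the other hand, $M_0/\sqrt T=\{|X|=\sqrt{2n}\,e^v\}$, where $v$ is the sum of $\eps\phi$ and a constant of size $O(\eps)$. So the initial value of the integral is
\[
(2n/e)^{n/2}\int_S\big(1+\tfrac12|\nabla v|^2-nv^2\big)+O(\eps^3).
\]
Since $\int\phi=0$ and $\mu(\gamma)<2n$, this is less than the limit for small $\eps\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of \textup{(c)}]
We join a thin but broad fin to the main disk by a narrow neck lying along $\Sigma$. The barrier for the neck adapts the hyperboloids in \cite{Ec}, and the barrier for the fin is modelled on the Angenent oval.

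We first record a bound on the speed of propagation. Let $\Gamma\subset\Omega$ be compact, and let $V$ be a neighbourhood of $\Gamma$. Take $\varphi\in C^\infty_c(V)$ with $\varphi=1$ on $\Gamma$ and $\partial_N\varphi=0$ on $\Sigma$. Then $\Box\varphi\le C$. So a flow that is initially disjoint from $V$ avoids $\Gamma$ for a time depending only on $\Gamma$ and $V$.

\textbf{The initial graph.} We may work in an interval of heights on which $\rho'>0$, and write $\Sigma=\{z=W(y)\}$ there. Fix radii $y_1<y_2<y_3<y_4$ in the interior of its range. Modify $W$ in $\{y<y_1\}$ to a smooth radial function, defined down to $y=0$, whose graph lies in $\Omega$ at heights in our interval below $W(y_1)$.

For small $\delta$, take the domain $\{y\le R(x_1/y)\}$. Here $R$ is smooth with values in $[y_1,y_4]$, equals $y_4$ on $[-\delta,\delta]$, and equals $y_1$ outside $[-2\delta,2\delta]$. Let $u_0=W+v$, with $v>0$ in the interior and $v=0$ on the boundary. If $\mathbf n$ is the outer normal of the domain, orthogonality to $\Sigma$ reads
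\[
|Dv|\,\IP{\mathbf n}{DW}=1+|DW|^2 .
\]
The domain is strictly star-shaped, so this can be arranged by changing $v$ in an arbitrarily thin collar.

Fix $x_0$ with first coordinate $0$ and $y_3<|x_0|<y_4$, and fix a small $\eta_0>0$. Choose $v\le\eta_0$ everywhere, $v\le\delta$ on $\{y\le y_3\}$, and $v=\eta_0$ on $\{|x_1|\le\delta y_1/2,\ |x-x_0|\le\eta_0\}$. The constants below do not depend on $\delta$.

\textbf{The neck pinches.} Near $\Sigma$, let $d$ be the distance to $\Sigma$. Let $\sigma$ be the signed meridian arclength from the level $W(y_2)$ to the nearest point of $\Sigma$, and let $\xi=y_2x_1/y$. The function
\[
f=d^2+\xi^2-\sigma^2/4
\]
has $\partial_Nf=0$ on $\Sigma$. Where $d=\xi=\sigma=0$, the gradients of these three functions are orthonormal, so the trace of $D^2f$ on any hyperplane is at least $3/2$. Hence $\Box(f+t)\le0$ in
\[
U=\{d^2+\xi^2\le\eta^2/16,\ |\sigma|\le\eta\}
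\]
for a small fixed $\eta$.

Let $\Pi$ be a symmetric disk separating $\Omega$, with heights close to $W(y_2)$, such that $\Pi\cap U=\{\sigma=0\}\cap U$. The set $\Pi\setminus U$ and the side $\{d^2+\xi^2=\eta^2/16\}$ of $U$ are at a fixed distance from $M_0$, so the flow avoids them for a fixed time. On $U\cap\{|\sigma|=\eta\}$ we have $f+t<0$ for small $t$. Initially $f\le C\delta^2$ on $M_0\cap U$. The maximum principle therefore gives $f+t\le C\delta^2$ on $M_t\cap U$.

Suppose that $T>t_1:=2C\delta^2$. Since $f\ge0$ on $\Pi\cap U$, we conclude that $M_{t_1}\cap\Pi=\emptyset$.

\textbf{Both sides survive.} Write $X=(x_1,Y)$, and let $X_0=(0,Y_0)$ be the point over $x_0$ at height $W(|x_0|)+\eta_0/2$. For small fixed $c$ and $\eta'$, the set $\{|x_1|\le c\delta,\ |Y-Y_0|\le\eta'\}$ lies strictly between $\Sigma$ and $M_0$. With $k=\pi/(2c\delta)$, the function
\[
\varphi=e^{-k^2t}\cos kx_1-\big(|Y-Y_0|^2+2nt\big)/\eta'^2
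\]
satisfies $\Box\varphi\le0$ in that set, and $\varphi\le0$ on its boundary. So $\varphi\le0$ on the part of $M_t$ in that set. Since $k^2t_1$ is independent of $\delta$, we have $\varphi(X_0,t)>0$ on $[0,t_1]$ for small $\delta$. Hence the flow does not reach $X_0$.

Consider the vertical segment from $X_0$ to height $W(|x_0|)+2\eta_0$. It is disjoint from $\Sigma$, it crosses $M_0$ once, and the flow avoids its endpoints until time $t_1$. By invariance of the intersection number modulo $2$, it meets $M_{t_1}$. The same holds for a fixed short segment of the axis that crosses $M_0$. These two segments lie on opposite sides of $\Pi$, while $M_{t_1}\subset\Omega$ is connected and disjoint from $\Pi$. This is a contradiction.

Hence $T\le t_1$. For small $\delta$, the bound on the speed of propagation keeps the flow in a compact subset of $\Omega$.
\end{proof}

\begin{thebibliography}{99}

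\bibitem{An} S. Angenent, On the formation of singularities in the curve shortening flow, \emph{J. Differential Geom.} 33 (1991).

\bibitem{BH} Y. Bao and R. Haslhofer, Free boundary flow through cylindrical singularities, arXiv:2606.17353.

\bibitem{BS} Y. Bao and L. Sarnataro, On the Gage--Hamilton--Grayson theorem for free boundary curves, arXiv:2610.09557.

\bibitem{Bu} J. A. Buckland, Mean curvature flow with free boundary on smooth hypersurfaces, \emph{J. Reine Angew. Math.} 586 (2005).

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, Generic mean curvature flow I; generic singularities, \emph{Ann. of Math.} 175 (2012).

\bibitem{Ec} K. Ecker, \emph{Regularity Theory for Mean Curvature Flow}, Birkh\"auser, 2004.

\bibitem{Ed} N. Edelen, Convexity estimates for mean curvature flow with free boundary, \emph{Adv. Math.} 294 (2016).

\bibitem{EHIZ} N. Edelen, R. Haslhofer, M. Ivaki and J. Zhu, Mean convex mean curvature flow with free boundary, \emph{Comm. Pure Appl. Math.} 75 (2022).

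\bibitem{H89} G. Huisken, Non-parametric mean curvature evolution with boundary conditions, \emph{J. Differential Equations} 77 (1989).

\bibitem{H90} G. Huisken, Asymptotic behavior for singularities of the mean curvature flow, \emph{J. Differential Geom.} 31 (1990).

\bibitem{La} B. Lambert, The constant angle problem for mean curvature flow inside rotational tori, arXiv:1207.4422.

\bibitem{LZ} M. Langford and J. Zhu, A distance comparison principle for curve shortening flow with free boundary, preprint, 2023.

\bibitem{Li} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{MNL} H. Matano, K.-I. Nakamura and B. Lou, Periodic traveling waves in a two-dimensional cylinder with saw-toothed boundary and their homogenization limit, \emph{Netw. Heterog. Media} 1 (2006).

\bibitem{MZ} F. Merle and H. Zaag, Optimal estimates for blowup rate and behavior for nonlinear heat equations, \emph{Comm. Pure Appl. Math.} 51 (1998).

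\bibitem{S1} A. Stahl, Regularity estimates for solutions to the mean curvature flow with a Neumann boundary condition, \emph{Calc. Var. Partial Differential Equations} 4 (1996), 385--407.

\bibitem{S2} A. Stahl, Convergence of solutions to the mean curvature flow with a Neumann boundary condition, \emph{Calc. Var. Partial Differential Equations} 4 (1996), 421--441.

\bibitem{WW} G. Wheeler and V.-M. Wheeler, Mean curvature flow with free boundary -- Type 2 singularities, arXiv:1609.04494.

\bibitem{W} V.-M. Wheeler, Mean curvature flow with free boundary in embedded cylinders or cones and uniqueness results for minimal hypersurfaces, arXiv:1605.09098.

\end{thebibliography}

\end{document}
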